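\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\curl}{\nabla\times}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\renewcommand{\arraystretch}{1.35}

\title[Symmetry of divergence-free solutions]{Divergence-free solutions to nonlinear curl-curl problems are cylindrically symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

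\begin{abstract}
We prove that every divergence-free solution $\UU\in L^6(\R^3,\R^3)$ to the critical problem
\[
\curl\curl\UU=|\UU|^4\UU\qquad\text{in }\R^3
\]
has the form $u(r,x_3)e_\theta$ after a rigid motion. No symmetry, sign or minimality is assumed. The same conclusion holds for solutions with values in a plane, for solutions tangent to concentric spheres, and for solutions whose Kelvin transform is again a solution. Thus the cylindrical ansatz accounts for all solutions common to the curl-curl problem and the associated Schr\"odinger system, and the divergence-free solution of least energy is unique up to similarities. We also prove the symmetry for general isotropic nonlinearities, including the Kerr nonlinearity with negative permittivity, in media that may be arbitrary on a bounded set.
\end{abstract}

\maketitle

\section*{Introduction}
\setcounter{section}{1}

This paper is about the symmetry of fields $\UU\colon\R^3\to\R^3$ that satisfy
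\begin{equation}\label{eqV}
\curl\curl\UU=g(x,|\UU|)\UU\qquad\text{in }\R^3 .
\end{equation}
The equation governs the profile of a time-harmonic electric field in an isotropic medium whose permittivity $g$ depends on the intensity; see \cite{Stuart,Med,Survey}. A \emph{solution} will always be a field in $L^6(\R^3,\R^3)$ that satisfies \eqref{eqV} in the sense of distributions.

Since $\curl\curl=\nabla\dv-\Delta$, a divergence-free solution also solves the Schr\"odinger system
\begin{equation}\label{eqS}
-\Delta\UU=g(x,|\UU|)\UU\qquad\text{in }\R^3,
\end{equation}
which is often used as an approximation of \eqref{eqV}. There is a standard way to make the approximation exact. Let $(r,\theta,x_3)$ be cylindrical coordinates. We call $\UU$ \emph{azimuthal} if, after a rigid motion,
\begin{equation}\label{azi}
\UU(x)=u(r,x_3)\,e_\theta,\qquad e_\theta=\tfrac1r(-x_2,x_1,0).
\end{equation}
Such fields are divergence-free, and for them \eqref{eqV} is the scalar equation $-\Delta u+u/r^2=g(x,|u|)u$. The ansatz was used by Stuart \cite{Stuart} for guided waves and by Azzollini, Benci, D'Aprile and Fortunato \cite{ABDF} in $\R^3$; see also \cite{BDPR,HR}. Gaczkowski, Mederski and Schino \cite{GMS} justified the reduction for weak solutions. Combining it with a conformal group action, they found solutions of arbitrarily large energy to the critical problem
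\begin{equation}\label{crit}
\curl\curl\UU=|\UU|^4\UU\qquad\text{in }\R^3 .
\end{equation}

In these works the symmetry is imposed. Very little is known about the shape of solutions obtained without it, such as the ground states of \cite{Med,MS}. Solutions equivariant under all of $O(3)$ are gradients \cite{BDPR}. Liu, Wang, Wang and Yang \cite{LWWY} recently excluded two special forms for \eqref{crit}: Aubin--Talenti functions times a constant vector, and Beltrami fields with a constant factor. Mederski \cite{Med26} classified the extremals of the related $L^{3/2}$ inequality within the cylindrical classes. We know of no result that derives an axis of symmetry from \eqref{eqV}. The usual tools do not apply, because the curl-curl operator has no maximum principle and rearrangements destroy the constraint on the divergence.

Our first result says that the ansatz \eqref{azi} is forced. For $x_0\in\R^3$, $y=x-x_0$, define the Kelvin transform of a field by
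\[
\UU^{x_0}(x):=\frac1{|y|}\Bigl(I-2\frac{y\otimes y}{|y|^2}\Bigr)\UU\Bigl(x_0+\frac y{|y|^2}\Bigr).
\]

\begin{Th}\label{ThCrit}
For a solution $\UU$ to \eqref{crit} the following are equivalent.
\begin{itemize}
\item[(a)] $\UU$ is azimuthal.
\item[(b)] $\dv\UU=0$.
\item[(c)] $\UU$ solves the corresponding system \eqref{eqS}.
\item[(d)] $e\cdot\UU=0$ for some unit vector $e$.
\item[(e)] $(x-x_0)\cdot\UU=0$ for some $x_0\in\R^3$.
\item[(f)] $\UU^{x_0}$ solves \eqref{crit} for some $x_0\in\R^3$.
\end{itemize}
\end{Th}

The substance of the theorem is that (b) implies (a), at every energy level. It follows that no other group action which reduces \eqref{crit} to the Laplacian can produce non-azimuthal solutions. Conditions (d) and (e) are the planar and the spherical notion of a transverse electric field.

The theorem also determines the least value of the energy
\[
\cE(\UU)=\frac12\int_{\R^3}|\curl\UU|^2\,dx-\frac16\int_{\R^3}|\UU|^6\,dx
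\]
on this class. Regard the half-plane $\{(r,x_3):r>0\}$ as the hyperbolic plane $\Hy$. Let $w_*\in H^1(\Hy)$ be the positive solution to $-\Delta_{\Hy}w+\frac34w=w^5$ that is radial about $(1,0)$, see \cite{ManSan}, and put $\UU_*:=r^{-1/2}w_*e_\theta$.

\begin{Cor}\label{CorLeast}
Let $\UU\ne0$ be a solution to \eqref{crit} with one of the properties (a)--(f). Then $\cE(\UU)\ge\cE(\UU_*)$. Equality holds if and only if $\UU=\lambda^{1/2}\UU_*(\lambda\,\cdot)$ for some $\lambda>0$, up to a rigid motion.
\end{Cor}

It is asked in \cite{GMS} whether the azimuthal solution of least energy is a ground state among all solutions, and in \cite[Section 7, (P3)]{MS} whether ground states are symmetric. We do not settle these questions. Corollary \ref{CorLeast} answers them among divergence-free solutions, and shows that $\UU_*$ is a ground state exactly when some ground state is divergence-free.

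The proof does not rely on the critical exponent. We assume the following about $g$.
\begin{itemize}
\item[(G1)] $g\colon\R^3\times[0,\infty)\to\R$ is a Carath\'eodory function and $|g(x,s)|\le C(1+s^4)$.
\item[(G2)] There are $R_0,s_0>0$ and a continuous $g_\infty\colon[0,s_0]\to\R$, which is not constant on any subinterval, such that $g(x,s)=g_\infty(s)$ for $|x|\ge R_0$ and $s\le s_0$.
\item[(G3)] Either (i) $|g_\infty(s)|\le Cs^4$, or (ii) $g_\infty(0)<0$ and $|g_\infty(s)-g_\infty(0)|\le Cs^\gamma$ for some $\gamma>0$.
\end{itemize}
Case (i) contains \eqref{crit} and the double-power nonlinearities $g=\min\{s^{p_1},s^{p_2}\}$, $0<p_1<4<p_2$. Case (ii) contains the Kerr equation $\curl\curl\UU+\UU=|\UU|^2\UU$.

\begin{Th}\label{ThGen}
Suppose that (G1)--(G3) hold. Then (a)--(e) are equivalent for every solution to \eqref{eqV}.
\end{Th}

No symmetry of the medium is assumed here; it is part of the conclusion. For example, let $g=\varepsilon(x)+s^2$ with $\varepsilon$ continuous and equal to a negative constant outside a ball. A nontrivial divergence-free solution is nonzero on a dense set by unique continuation, so it can exist only if $\varepsilon$ is invariant under the rotations about some axis.

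The theorem is a nonlinear phenomenon. If $g=g(|x|)$ and $v=f(|x|)Y(x/|x|)$ is a decaying solution to $-\Delta v=gv$, with $Y$ any spherical harmonic, then $x\times\nabla v$ is a divergence-free solution to \eqref{eqV}, and in general it has no axis. Some decay is needed too, as the fields $u(x_1,x_2)e_3$ show. Solutions that are not azimuthal do exist \cite{DS,MS25}.

The idea of the proof is that a divergence-free solution has constant length along its field lines near infinity. This overdetermines \eqref{eqS} and fixes the leading term of $\UU$ at infinity, which provides an axis. The functions $e_3\cdot\UU$ and $x\cdot\UU$ solve one scalar Schr\"odinger equation, and we show that they have no leading term. In case (i) the linearized constraint has a four-dimensional kernel that comes from no symmetry. When $\UU$ decays like a dipole, this kernel is excluded only at the third order, by an explicit computation.

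Section \ref{sec:red} contains the reduction to scalar equations. Section \ref{sec:crit} treats case (i) and proves Theorem \ref{ThCrit} and Corollary \ref{CorLeast}. Section \ref{sec:neg} treats case (ii).

\section{A reduction to scalar equations}\label{sec:red}

We write $R=|x|$ and $\omega=x/R$. The notation $f=O_1(R^{-\mu})$ means that $f=O(R^{-\mu})$ and $\nabla f=O(R^{-\mu-1})$ as $R\to\infty$. We assume (G1) and (G2) throughout.

\begin{Lem}\label{easy}
For a solution to \eqref{eqV}, (a) implies (b)--(e), and each of (c), (d), (e) implies (b).
\end{Lem}
\begin{proof}
The first claim is clear. Put $\rho=\dv\UU$, so that $\nabla\rho-\Delta\UU=g\UU$. If (c) or (d) holds, then $e\cdot\nabla\rho=0$ for a unit vector $e$. For $\varphi\in C_0^\infty(\R^3)$ we get
\[
\langle\rho,\varphi\rangle=-\int_{\R^3}\UU\cdot\nabla\varphi(\cdot-\lambda e)\,dx\to0\qquad\text{as }\lambda\to\infty .
\]
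If (e) holds with $x_0=0$, then the identity
\begin{equation}\label{deb}
\Delta(x\cdot\UU)=x\cdot\Delta\UU+2\dv\UU
\end{equation}
gives $x\cdot\nabla\rho+2\rho=0$. So $\rho$ is homogeneous of degree $-2$, and
\[
\lambda|\langle\rho,\varphi\rangle|=|\langle\rho,\varphi(\cdot/\lambda)\rangle|\le\lambda^{3/2}\|\UU\|_{L^6}\|\nabla\varphi\|_{L^{6/5}} .
\]
Letting $\lambda\to0$ we obtain $\rho=0$.
\end{proof}

\begin{Lem}\label{basic}
Let $\UU$ be a divergence-free solution and $W:=g(\cdot,|\UU|)$. Then $\UU\in C^1$, $\UU\to0$ at infinity, $W\in L^\infty(\R^3)$, and
\begin{gather}
-\Delta\UU=W\UU,\qquad\dv\UU=0\qquad\text{in }\R^3,\label{lin}\\
\UU\cdot\nabla|\UU|^2=0\qquad\text{outside a ball.}\label{con}
\end{gather}
If (G3)(i) holds, then $\UU\in\cD^{1,2}(\R^3,\R^3)$ and
\begin{equation}\label{zm}
\UU=O(R^{-1}),\qquad W=O(|\UU|^4)\qquad\text{as }R\to\infty .
\end{equation}
\end{Lem}
\begin{proof}
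Clearly \eqref{lin} holds, so $\UU\in W^{2,6/5}_{\rm loc}\subset H^1_{\rm loc}$. As $|W|\le C(1+|\UU|^4)$, the Brezis--Kato iteration \cite{BK} and $L^s$ estimates give $\UU\in W^{2,s}_{\rm loc}$ for all $s<\infty$. The $L^6$ norm of $\UU$ on $B(x,1)$ tends to $0$ as $|x|\to\infty$. Hence the estimates are uniform on these balls, $\UU\to0$, and $W$ is bounded.

Outside a large ball $W=g_\infty(|\UU|)$ is continuous, and $\dv(W\UU)=0$ by \eqref{lin}. The flow $\Phi_\tau$ of $\UU$ is of class $C^1$ and preserves volume. For a test function $\varphi$ supported outside that ball and for small $\tau$,
\[
\frac d{d\tau}\int W\,\varphi\circ\Phi_\tau\,dx=\int W\UU\cdot\nabla(\varphi\circ\Phi_\tau)\,dx=0 .
\]
Thus $g_\infty(|\UU|)$ is locally constant along orbits. By (G2) so is $|\UU|$, which is \eqref{con}.

In case (i), $\Delta\UU\in L^{6/5}(\R^3)$, so $\UU\in\cD^{1,2}$. The field $\widetilde\UU(y)=|y|^{-1}\UU(y/|y|^2)$ lies in $\cD^{1,2}$ too, and $|\Delta\widetilde\UU|\le C|\widetilde\UU|^5$ near $0$. By the same iteration it is bounded near $0$, which gives \eqref{zm}.
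\end{proof}

Properties \eqref{lin}--\eqref{zm} are preserved by rigid motions and by multiplying $\UU$ by a nonzero constant, and we shall use both freely. Note that $\dv(\UU/|\UU|)=0$ wherever $\UU\ne0$ and \eqref{con} holds.

The next observation is the one behind the Debye potentials of linear electrodynamics.

\begin{Lem}\label{scalar}
Suppose that \eqref{lin} holds. Then $\zeta:=e_3\cdot\UU$ and $\eta:=x\cdot\UU$ solve $-\Delta v=Wv$. If $\zeta=\eta=0$, then $\UU$ has the form \eqref{azi}.
\end{Lem}
\begin{proof}
The first claim follows from \eqref{deb}. If $\zeta=\eta=0$, then $\UU=ue_\theta$ off the axis, and $\partial_\theta u=r\dv\UU=0$.
\end{proof}

In both cases of (G3) the direction of the axis comes from the following fact.

\begin{Lem}\label{sphere}
Let $\ba\not\equiv0$ be a real analytic tangent field on $\Sp$ such that $\dv_{\Sp}(\ba/|\ba|)=0$ where $\ba\ne0$. Then $e\cdot\ba\equiv0$ for some $e\in\Sp$.
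\end{Lem}
\begin{proof}
The unit field $\omega\times\ba/|\ba|$ is locally a gradient, so its integral curves are arcs of great circles. On such an arc $\ba$ is normal to the plane of the circle. By analyticity this holds on the whole circle, and $\ba$ has only finitely many zeros there. These circles cover an open set, so there are infinitely many of them.

Fix one of the circles. Any other meets it at points where $\ba$ is normal to two different planes, hence zero. So infinitely many of the circles pass through one point $e$, and $e\cdot\ba=0$ on all of them. The analytic function $e\cdot\ba$ then has infinitely many zeros on each circle centered at $e$, and therefore vanishes identically.
\end{proof}

\section{The critical case}\label{sec:crit}

This section covers \eqref{crit} and, with no change, all of case (i).

\begin{Prop}\label{PropZ}
If $W\in L^\infty(\R^3)$ and $\UU$ satisfies \eqref{lin}--\eqref{zm}, then $\UU$ is azimuthal.
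\end{Prop}

Let $\UU\not\equiv0$ be as in the proposition. We denote by $\cH_l$ the space of spherical harmonics of degree $l$ and by $P_l$ the Legendre polynomials. We use the polar angle $\vartheta$ and put
\[
t=\cos\vartheta=x_3/R,\qquad\sigma=1-t^2 .
\]
The following expansion is classical, cf.\ \cite{Bers}.

\begin{Lem}\label{expand}
Let $j\ge0$ be an integer, $W=O(R^{-4-j})$, and let $v\not\equiv0$ solve $-\Delta v=Wv$ in $\R^3$ with $v=O(R^{-1})$. Then there are $k\ge0$ and $Y_l\in\cH_l$, with $Y_k\ne0$, such that
\[
v=\sum_{l=k}^{k+j}R^{-l-1}Y_l(\omega)+O_1(R^{-k-j-2}).
\]
\end{Lem}
\begin{proof}
The function $\tilde v(y)=|y|^{-1}v(y/|y|^2)$ is bounded near $0$. Its singularity is removable, and $|\Delta\tilde v|\le C|y|^j|\tilde v|$. A nontrivial solution to $|\Delta v|\le C|v|$ on a connected open set has no zero of infinite order \cite{Aron}. So there is a largest integer $k$ with $\tilde v=O(|y|^k)$, and $\Delta\tilde v=O(|y|^{k+j})$.

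Write $\tilde v$ near $0$ as a harmonic function plus a Newton potential, and subtract from the kernel its Taylor polynomial of degree $k+j$ in $y$. This shows that $\tilde v$ is a harmonic polynomial of degree at most $k+j$ plus a remainder $O(|y|^{k+j+1})$. By interior estimates the gradient of the remainder is $O(|y|^{k+j})$. By the choice of $k$, the lowest term of the polynomial has degree $k$.
\end{proof}

With $j=0$ we get $\UU=\UU_0+O_1(R^{-d-2})$, where $d\ge0$ and $\UU_0\ne0$ is harmonic and homogeneous of degree $-d-1$. The leading terms of \eqref{lin} and \eqref{con} give
\begin{equation}\label{lead}
\dv\UU_0=0,\qquad\UU_0\cdot\nabla|\UU_0|^2=0\qquad\text{in }\R^3\setminus\{0\}.
\end{equation}

\begin{Lem}\label{leading}
We have $d\ge1$. After a rotation and a multiplication by a constant,
\[
\UU_0=R^{-d-1}\sqrt\sigma\,\Pi(t)\,e_\theta,\qquad\Pi:=P_d' .
\]
\end{Lem}
\begin{proof}
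A nonzero constant vector divided by $R$ is not divergence-free, so $d\ge1$. By \eqref{deb}, $x\cdot\UU_0=R^{1-2d}Y$ for a homogeneous harmonic polynomial $Y$ of degree $d-1$. The field $\UU_0+\frac1d\nabla(x\cdot\UU_0)$ is harmonic, divergence-free and tangent to the spheres about $0$. Hence it equals $R^{-2d-1}x\times\nabla Z$ for a homogeneous harmonic polynomial $Z$ of degree $d$. Thus $\UU_0=R^{-2d-1}\PP$, where
\[
\PP=\frac{2d-1}d\,Yx-\frac{R^2}d\nabla Y+x\times\nabla Z,\qquad x\cdot\PP=R^2Y .
\]
With $N=\PP\cdot\PP$, the second equation in \eqref{lead} is the polynomial identity
\begin{equation}\label{poly}
\PP\cdot\nabla N=(4d+2)YN .
\end{equation}
We compute modulo the ideal generated by $R^2$, as in the Maxwell--Sylvester theory of multipoles. This ideal is preserved by $\PP\cdot\nabla$, since $\PP\cdot\nabla R^2=2YR^2$. We have $N\equiv-d^2Z^2$ and $\PP\cdot\nabla Z\equiv(2d-1)YZ$, hence $\PP\cdot\nabla N\equiv(4d-2)YN$. By \eqref{poly}, $R^2$ divides $YZ^2$. But $R^2$ is irreducible and divides no nonzero harmonic polynomial. So $Y=0$ or $Z=0$.

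Suppose that $Z=0$. At a maximum point of $|Y|$ on $\Sp$ we have $\UU_0=Y\omega$, and so $\UU_0\cdot\nabla|\UU_0|^2=-(2d+2)Y^3\ne0$, a contradiction. Therefore $Y=0$, and by \eqref{lead} Lemma \ref{sphere} applies to $\UU_0|_{\Sp}$. After a rotation, $\partial_\theta Z=e_3\cdot(x\times\nabla Z)=0$. Thus $Z$ is a multiple of $P_d(t)$ on $\Sp$.
\end{proof}

Now $\eta=O(R^{-1})$, and $W=O(R^{-8})$ by \eqref{zm}. So Lemma \ref{expand} applies with $j=4$ to $\eta$ and to the components of $\UU$. Write
\[
\UU=R^{-d-1}\Bigl(B\,\omega+\frac D{\sqrt\sigma}\,e_\vartheta+\sqrt\sigma K\,e_\theta\Bigr),\qquad
H:=\frac12\Bigl(\sigma K^2+B^2+\frac{D^2}\sigma\Bigr).
\]
Then $B=R^d\eta$ and $tB-D=R^{d+1}\zeta$. For large $R$ and $|t|<1$, the equations $\dv\UU=0$ and \eqref{con} read
\begin{gather}
\partial_\theta K=\partial_tD+(d-1-R\partial_R)B,\label{I}\\
B\,(R\partial_R-2d-2)H-D\,\partial_tH+K\,\partial_\theta H=0.\label{II}
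\end{gather}
Call a pair $(B_n,D_n)$ of functions on $\Sp$ \emph{admissible of order $n$} if
\[
B_n\in\cH_{d+n-1},\qquad tB_n-D_n\in\cH_{d+n}.
\]

From now on we suppose that $\UU$ is not azimuthal. By Lemma \ref{scalar}, $(\zeta,\eta)\not\equiv0$ for every choice of the origin. Hence there are $n_0\ge1$ and admissible pairs, with $(B_{n_0},D_{n_0})\ne0$, such that
\begin{equation}\label{series}
\begin{aligned}
(B,D)&=\sum_{n=n_0}^{n_0+4}R^{-n}(B_n,D_n)+O_1(R^{-n_0-5}),\\
K&=\Pi+\sum_{n=1}^4R^{-n}K_n+O_1(R^{-5}),
\end{aligned}
\end{equation}
locally uniformly in $|t|<1$. The terms of the expansion of $\UU$ are harmonic, so
\begin{equation}\label{mean}
\text{the mean of $K_n$ over $\theta$ is a multiple of $P_{d+n}'(t)$.}
\end{equation}
Replace $\partial_\theta K$ in \eqref{II} by the right-hand side of \eqref{I}. Every term then contains $B$, $D$ or one of their first derivatives. The coefficient of $R^{-n_0}$ is $\sigma\Pi^2\cL_{n_0}(B_{n_0},D_{n_0})$, where
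\[
\cL_n(B,D):=(n-2)B+\partial_tD+\Bigl(\frac t\sigma-\frac{\Pi'}\Pi\Bigr)D .
\]
Therefore $\cL_{n_0}(B_{n_0},D_{n_0})=0$.

\begin{Lem}\label{kernel}
Let $(B_n,D_n)$ be admissible of order $n\ge1$ and $\cL_n(B_n,D_n)=0$. Let $\phi_m$ stand for a linear combination of $\cos m\theta$ and $\sin m\theta$.
\begin{itemize}
\item[(a)] If $n=1$, then $B_1=\sqrt\sigma\,\Pi\phi_1$ and $D_1=tB_1$.
\item[(b)] If $n=2$, then $B_2=\sigma^{(d+1)/2}\phi_{d+1}+\sqrt\sigma P'_{d+1}\phi_1$ and $D_2=\frac{d+2}{2d+3}\sqrt\sigma\,\Pi\phi_1$.
\item[(c)] If $n\ge3$, then $B_n=D_n=0$.
\end{itemize}
\end{Lem}
\begin{proof}
Put $k=d+n$. The frequencies in $\theta$ decouple, so let $(B_n,D_n)=\sigma^{m/2}(b,\delta)\phi_m\ne0$ with $0\le m\le k$. Here $b$ is a multiple of the derivative $P^{(m)}_{k-1}$, and $tb-\delta$ is a multiple of $P^{(m)}_k$. The equation is an identity between rational functions of $t$:
\begin{equation}\label{ode}
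(n-2)b+\delta'-\frac{(m-1)t}\sigma\,\delta-\frac{\Pi'}\Pi\,\delta=0 .
\end{equation}
Let $b_0$ be the coefficient of $t^{k-m-1}$ in $b$, and $\delta_0$ that of $t^{k-m}$ in $\delta$. Letting $t\to\infty$ we get $(n-2)b_0+n\delta_0=0$. If $b=0$, this forces $\delta=0$. Hence $m<k$, and we may take
\[
b=f_{k-1},\qquad\delta=tf_{k-1}-\lambda f_k,\qquad f_l:=P_l^{(m)}/P_l^{(m)}(1).
\]
Recall that $f_l'(1)=\frac{(l-m)(l+m+1)}{2(m+1)}$, and that the leading coefficient of $f_k$ is $\frac{2k-1}{k+m}$ times that of $f_{k-1}$. The condition at infinity becomes
\begin{equation}\label{inf}
2(n-1)(k+m)=\lambda n(2k-1).
\end{equation}

Let $m\ne1$. The pole of \eqref{ode} at $t=1$ gives $\delta(1)=0$. So $\lambda=1$ and $\delta'(1)=1-\frac k{m+1}$. The value of \eqref{ode} at $t=1$ gives $n-2+\frac{m+1}2\delta'(1)=0$, that is, $k=2n+m-3$. Then \eqref{inf} reduces to $(2m-3)(n-2)=0$. Thus $n=2$, $m=k-1=d+1$, $b=1$ and $\delta=0$.

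Let $m=1$. The value of \eqref{ode} at $t=1$ gives $(n-1)(k+d+4)=\lambda n(k+d+1)$. Eliminating $\lambda$ by \eqref{inf} we get $3(n-1)(n-2)=0$. If $n=1$, then $\lambda=0$. If $n=2$, then \eqref{ode} says that $\delta$ is a multiple of $\Pi$, and $\delta(1)=1-\lambda=\frac d{2d+3}$ determines the multiple.
\end{proof}

The kernel in (a) is due to translations. Indeed, if $n_0=1$, then $B_1=x_0\cdot\UU_0|_{\Sp}$ for some $x_0\in\R^3$. Hence $(x-x_0)\cdot\UU=O(R^{-d-2})$, and also $\zeta=O(R^{-d-3})$. Moving the origin to $x_0$ we achieve $n_0\ge2$. By (c) we may therefore assume that
\begin{equation}\label{n0}
n_0=2 .
\end{equation}
The next two lemmas exclude this.

\begin{Lem}\label{higher}
If $d\ge2$, then \eqref{n0} is impossible.
\end{Lem}
\begin{proof}
The polynomial $\Pi$ has a simple zero $t_0\in(-1,1)$. Fix $\theta$. By \eqref{series} there are points $t_R\to t_0$ with $K(R,t_R,\theta)=0$. At these points \eqref{II} becomes
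\[
B\,(R\partial_R-2d-2)Q-D\,\partial_tQ=0,\qquad Q=\tfrac12(B^2+D^2/\sigma).
\]
Multiply by $R^6$ and let $R\to\infty$. Since $D_2(t_0,\theta)=0$ by Lemma \ref{kernel}(b), we obtain $(d+3)B_2(t_0,\theta)^3=0$. This holds for every $\theta$, and $P'_{d+1}(t_0)=(d+1)P_d(t_0)\ne0$. So $\phi_1=\phi_{d+1}=0$, that is, $(B_2,D_2)=0$.
\end{proof}

\begin{Lem}\label{dipole}
If $d=1$, then \eqref{n0} is impossible.
\end{Lem}
\begin{proof}
\emph{Step 1: the recursion.} Now $\Pi=1$. By \eqref{I} and \eqref{mean}, $K_1$ is a multiple of $t$. Since $\partial_3\UU_0=-3R^{-3}t\sqrt\sigma e_\theta$, a translation along the axis makes $K_1=0$, and it does not affect \eqref{n0}.

By \eqref{series} and \eqref{I}, the functions $B$, $D$ and $\partial_\theta K$ are $O(R^{-2})$ and have expansions with error $O(R^{-7})$. Every term of \eqref{II} contains one of them or a first derivative of $B$ or $D$. So the coefficients of $R^{-n}$ in \eqref{II} vanish for all $n\le6$. For $n=3$ this gives $\cL_3(B_3,D_3)=0$. Hence $B_3=D_3=0$ and $\partial_\theta K_3=0$. It follows that terms of odd order do not contribute to the coefficients of $R^{-4}$ and $R^{-6}$.

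Let $H_n$ be the coefficient of $R^{-n}$ in $H$, and let $z=\sqrt\sigma e^{i\theta}$. We write $(B_n,D_n,K_n,H_n)$ as a sum of \emph{terms}
\[
T=(ib,\,i\delta,\,\kappa,\,h)\,z^m
\]
of order $n$ and frequency $m\in\Z$, where $b,\delta,\kappa,h$ are functions of $t$. For $n=6$ only $b$ and $\delta$ are needed. For two terms put
\begin{align*}
\langle T_1,T_2\rangle&=\sigma\kappa_1\kappa_2-b_1b_2-\delta_1\delta_2/\sigma,\\
[T_1,T_2]&=\tfrac{m_1+m_2}2\langle T_1,T_2\rangle+\bigl(m_2\kappa_1-(n_2+4)b_1\bigr)h_2-\delta_1\Bigl(h_2'-\frac{m_2t}\sigma h_2\Bigr).
\end{align*}
Consider the whole part of order $n$ and frequency $m$. From \eqref{I}, the definition of $H$, and \eqref{II} we get
\begin{gather}
m\kappa=nb+\delta'-\frac{mt}\sigma\delta,\qquad h=\sigma\kappa+\frac12\sum\langle T_1,T_2\rangle\qquad(n=2,4),\label{rec1}\\
L_{n,m}(b,\delta)+S_{n,m}=0\qquad(n=4,6),\label{rec2}
\end{gather}
where
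\[
L_{n,m}(b,\delta):=(n-2)\sigma b+\sigma\delta'-(m-1)t\delta,\qquad S_{n,m}:=\sum[T_1,T_2].
\]
The sums run over ordered pairs of terms of orders $2$ or $4$ with $n_1+n_2=n$ and $m_1+m_2=m$. For $m\ge0$, admissibility means that $(b,\delta)$ is a combination of $(P_n^{(m)},tP_n^{(m)})$ and $(0,P_{n+1}^{(m)})$.

We abbreviate the polynomial $y_0+y_1\sigma+y_2\sigma^2+\cdots$ as $(y_0,y_1,y_2,\dots)$. We need three of the operators $L_{n,m}$. Up to constant factors, the images of the two admissible pairs are as follows.
\[
\begin{array}{c|c|c|c}
(n,m)&\text{first image}&\text{second image}&\text{relation satisfied by both}\\\hline
(4,2)&(2,-15,14)&(2,-13,12)&y_0+2y_1+2y_2=0\\
(6,3)&t(8,-54,55)&t(80,-440,429)&517y_0+484y_1+400y_2=0\\
(6,2)&(16,-240,549,-330)&(16,-208,473,-286)&105y_0+91y_1+80y_2+72y_3=0
\end{array}
\]
By \eqref{rec2}, the coefficients of $S_{4,2}$, $S_{6,3}/t$ and $S_{6,2}$ satisfy the respective relations.

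\emph{Step 2: orders two and four.} By Lemma \ref{kernel}(b), \eqref{mean} and \eqref{rec1}, there are $p,q\in\mathbb C$, not both zero, and $c\in\R$ such that the terms of order two are the following. Each row is to be multiplied by its factor, and $h=\sigma\kappa$.
\[
\begin{array}{c|r|c|c|c}
\text{factor}&m&b&\delta&\kappa\\\hline
p&2&1&0&1\\
q&1&5t&1&t(10-1/\sigma)\\
c&0&0&0&4-5\sigma\\
\bar q&-1&-5t\sigma&-\sigma&t(10\sigma-1)\\
\bar p&-2&-\sigma^2&0&\sigma^2
\end{array}
\]
Substitution gives $S_{4,m}=0$ for $m=0$ and $m>4$, and
\begin{align*}
S_{4,4}&=p^2(-2,-2),&S_{4,2}&=q^2(-5,-105,100)+pc\,(0,-8,10),\\
S_{4,3}&=pq\,t(-11,-30),&S_{4,1}&=p\bar q\,t(0,5,-10)+qc\,t(0,-50,50).
\end{align*}
The relation for $(4,2)$ yields
\begin{equation}\label{ob1}
4pc=15q^2 .
\end{equation}
We use it to eliminate the product $pc$ from now on. By Lemma \ref{kernel}(c), \eqref{rec2} has at most one admissible solution for each $m$. The next table lists these solutions, with $\kappa$ and $h$ computed from \eqref{rec1}.
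\[
\begin{array}{c|c|c|c|c|c}
\text{factor}&m&b&\delta&\sigma\kappa&h\\\hline
p^2&4&\frac73&-\frac23t&(\frac23,\frac32)&(\frac16,2)\\
pq&3&\frac{73}2t&(-\frac{11}2,\frac{43}4)&t(\frac{11}2,\frac{123}4)&t(-\frac12,\frac{163}4)\\
q^2&2&\frac{335}{12}(6,-7)&t(-5,\frac{190}3)&(5,\frac{1205}6,-\frac{465}2)&(-18,\frac{865}3,-\frac{1205}4)\\
p\bar q&1&\frac56t(4,-7)&(-\frac{20}{21},\frac{35}6,-\frac{65}{12})&t(\frac{20}{21},-\frac{25}6,\frac{15}4)&t(\frac{20}{21},-\frac16,\frac{55}4)\\
qc&1&\frac{25}3t(4,-7)&(\frac{100}{21},\frac{25}3,-\frac{50}3)&t(-\frac{100}{21},\frac{325}3,-150)&t(-\frac{184}{21},\frac{460}3,-200)\\
\tilde c&0&0&0&(0,8,-28,21)&(0,8,-28,21)\\
p\bar p&0&0&0&0&(0,0,1,1)
\end{array}
\]
Here $\tilde c\in\R$ is the free constant from \eqref{mean}. There are two more terms of order four with $m=0$. They have factors $q\bar q$ and $c^2$, with $b=\delta=\kappa=0$ and $2h\in\Z[\sigma]$. Terms of order four with $m<0$ will not be needed.

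\emph{Step 3: order six.} We name each term by its factor. With the factors omitted, the two tables give
\[
\begin{array}{c|c|c}
m&T_1,\ T_2&[T_1,T_2]+[T_2,T_1]\\\hline
3&p,\ p\bar q&t(-\frac{110}7,\frac76,-\frac{385}6)\\
3&\bar q,\ p^2&t(-4,\frac{94}3,\frac{230}3)\\
3&p,\ qc&t(-\frac{304}7,-\frac{1570}3,\frac{2800}3)\\
3&c,\ pq&t(16,103,-\frac{385}2)\\
3&q,\ q^2&t(-\frac{3175}2,-\frac{48875}{12},\frac{17750}3)\\\hline
2&\bar p,\ p^2&(0,0,4,\frac{38}3)\\
2&p,\ p\bar p&(0,0,-8,-8)\\
2&p,\ \tilde c&-4\,(0,8,-28,21)
\end{array}
\]
The first five rows are all the pairs of frequency $3$. With \eqref{ob1} they add up to
\[
S_{6,3}=p^2\bar q\,t\bigl(-\tfrac{138}7,\tfrac{65}2,\tfrac{25}2\bigr)+q^3\,t\bigl(-\tfrac{23665}{14},-\tfrac{33895}6,\tfrac{208675}{24}\bigr).
\]
The relation for $(6,3)$ gives $\frac{73764}7p^2\bar q-\frac{1822725}{14}q^3=0$, that is,
\begin{equation}\label{ob2}
24\cdot683\,p^2\bar q=202525\,q^3 .
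\end{equation}
Next we apply the relation for $(6,2)$. The last row contributes $0$, since $8\cdot91-28\cdot80+21\cdot72=0$. The two rows above it contribute $(-4\cdot80+\frac{14}3\cdot72)p^2\bar p=16p^2\bar p$. All other pairs of frequency $2$ have the factor $pq\bar q$, $q^2c$ or $pc^2=\frac{15}4q^2c$. Only the primes $2$, $3$ and $7$ occur in the denominators of the terms of orders two and four. Therefore
\begin{equation}\label{ob3}
16p^2\bar p+\alpha\,pq\bar q+\beta\,q^2c=0\qquad\text{for some }\alpha,\beta\in\Z[1/42].
\end{equation}

If $q=0$, then \eqref{ob3} gives $p=0$, a contradiction. Let $q\ne0$. After a rotation about the axis $q$ is real, and then $p$ is real by \eqref{ob1}. Put $\xi=p^2/q^2$. By \eqref{ob2}, and by \eqref{ob3} multiplied by $p/q^4$,
\[
\xi=\frac{202525}{24\cdot683},\qquad16\xi^2+\alpha\xi+\frac{15}4\beta=0 .
\]
The second equation shows that the rational number $\xi$ is integral over $\Z[1/42]$, so it lies in this ring. But $683$ is a prime that does not divide $202525=296\cdot683+357$. This is a contradiction.
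\end{proof}

\begin{proof}[Proof of Proposition \ref{PropZ}]
If $\UU$ were not azimuthal, we could arrange \eqref{n0}, contrary to Lemmas \ref{higher} and \ref{dipole}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThCrit}]
Properties (a)--(e) are equivalent by Lemmas \ref{easy}, \ref{basic} and Proposition \ref{PropZ}. If $\UU$ has the form \eqref{azi}, then $\UU^0$ is its componentwise Kelvin transform. This field solves \eqref{eqS} and has the form \eqref{azi}, so (f) holds.

Conversely, let (f) hold with $x_0=0$. The field $\mathbf J=|\UU|^4\UU$ is divergence-free by \eqref{crit}. Its pull-back as a $2$-form under the inversion is, up to sign, $\widetilde{\mathbf J}=R^{-4}(I-2\omega\otimes\omega)\mathbf J(x/R^2)$, so $\dv\widetilde{\mathbf J}=0$ in $\R^3\setminus\{0\}$. By (f), the field $|\UU^0|^4\UU^0=R^{-1}\widetilde{\mathbf J}$ is divergence-free as well. Hence $x\cdot\widetilde{\mathbf J}=0$, which is (e).
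\end{proof}

\begin{proof}[Proof of Corollary \ref{CorLeast}]
By Theorem \ref{ThCrit} and Lemma \ref{basic} we may assume that $\UU=ue_\theta\in\cD^{1,2}$. By \cite[Theorem 2.1]{GMS}, such solutions correspond to the cylindrically symmetric critical points of $\int_{\R^3}\frac12(|\nabla u|^2+u^2/r^2)-\frac16u^6\,dx$, with the same energy. The substitution $w=\sqrt r\,u$ turns this functional into
\[
2\pi\int_{\Hy}\frac12|\nabla w|^2+\frac38w^2-\frac16w^6\,dV,\qquad w\in H^1(\Hy).
\]
Mancini and Sandeep \cite{ManSan} proved the following for $-\Delta_{\Hy}w-\mu w=w^s$ with $s>1$ and $\mu\le2(s+1)/(s+3)^2$. The associated Sobolev quotient has a minimizer, and the positive $H^1$ solution is radial and unique up to isometries. Take $s=5$ and $\mu=-3/4$. The nontrivial critical points of least energy minimize the quotient and so have one sign. Hence they are the images of $\pm w_*$ under the isometries of $\Hy$. Dilations and axial translations act transitively on $\Hy$, and the rotation by $\pi$ about the $x_1$-axis maps $\UU_*$ to $-\UU_*$.
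\end{proof}

\section{The case of negative permittivity}\label{sec:neg}

Let (G3)(ii) hold and let $\UU\not\equiv0$ be a divergence-free solution. After a dilation, $g_\infty(0)=-1$. Put $V=W+1$, so that $V\to0$ at infinity. By the maximum principle, every solution to
\begin{equation}\label{yuk}
-\Delta v+v=Vv\quad\text{in }\R^3,\qquad v\to0\quad\text{at infinity},
\end{equation}
is $O(e^{-\mu R})$ for all $\mu<1$. This applies to the components of $\UU$, and then to $\eta$. By (G3)(ii) there is $\nu\in(0,1)$ such that $V=O(e^{-2\nu R})$. Hence $F:=Vv=O(e^{-(1+\nu)R})$, and the far field pattern
\[
\hat v(\omega):=\frac1{4\pi}\int_{\R^3}e^{\omega\cdot y}F(y)\,dy
\]
is real analytic on $\Sp$. The next lemma is a variant of Rellich's lemma and of the lower bounds in \cite{FH}. We include a proof.

\begin{Lem}\label{rellich}
If $v$ solves \eqref{yuk}, then $Re^Rv=\hat v(\omega)+O_1(R^{-1})$. If $\hat v\equiv0$, then $v\equiv0$.
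\end{Lem}
\begin{proof}
We have
\[
4\pi(Re^Rv-\hat v)=\int_{\R^3}\Bigl(\frac{Re^{R-|x-y|}}{|x-y|}-e^{\omega\cdot y}\Bigr)F(y)\,dy .
\]
For $|y|\le R/2$, the kernel and $R$ times its $x$-gradient are bounded by $CR^{-1}(1+|y|)^3e^{|y|}$. For $|y|\ge R/2$, the kernel and its gradient are bounded by $CR(1+|x-y|^{-2})e^{|y|}$, so this region contributes an exponentially small amount. The first claim follows.

Let $\hat v\equiv0$, and suppose that $e^{\lambda R}F\in L^2$ for some $\lambda>1$. For $Y\in\cH_l$ put $f=R\int_{\Sp}v(R\omega)Y\,d\omega$ and $\varphi=R\int_{\Sp}F(R\omega)Y\,d\omega$. Then
\[
-f''+\Bigl(1+\frac{l(l+1)}{R^2}\Bigr)f=\varphi,\qquad f(0)=0,\qquad f=o(e^{-R}).
\]
The homogeneous equation has solutions asymptotic to $e^{\pm R}$. By variation of constants, $f$ and $f'$ are $O(e^{-\lambda R})$. For $1<\mu<\lambda$ the function $\psi=e^{\mu R}f$ satisfies
\[
-\psi''+2\mu\psi'-(\mu^2-1)\psi+\frac{l(l+1)}{R^2}\psi=e^{\mu R}\varphi .
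\]
Multiply by $R^2\psi'$ and integrate over $(0,\infty)$. The term containing $l$ drops out, and
\[
\int_0^\infty(R+2\mu R^2)\psi'^2+(\mu^2-1)R\psi^2\,dR\le\int_0^\infty2\mu R^2\psi'^2+\frac{R^2e^{2\mu R}}{8\mu}\varphi^2\,dR .
\]
Summing over an orthonormal basis of spherical harmonics, we get
\begin{equation}\label{carl}
8\mu(\mu^2-1)\int_{\R^3}Re^{2\mu R}v^2\,dx\le\int_{\R^3}R^2e^{2\mu R}V^2v^2\,dx<\infty .
\end{equation}
In particular $e^{(\mu+2\nu)R}F\in L^2$. By iteration \eqref{carl} holds for all $\mu>1$. Taking $8\mu(\mu^2-1)>\|RV^2\|_{L^\infty}$ gives $v\equiv0$.
\end{proof}

\begin{Prop}\label{PropN}
The field $\UU$ is azimuthal.
\end{Prop}
\begin{proof}
By Lemma \ref{rellich}, $\mathbf A:=Re^R\UU=\ba(\omega)+O_1(R^{-1})$ for a real analytic $\ba\not\equiv0$, and $R\,\omega\cdot\mathbf A=\hat\eta+O_1(R^{-1})$. So $\ba$ is tangent to $\Sp$. From $\dv\UU=0$ we get $\dv\mathbf A=(1+R^{-1})\,\omega\cdot\mathbf A$, hence
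\begin{equation}\label{diva}
\hat\eta=\dv_{\Sp}\ba .
\end{equation}
In the directions where $\ba\ne0$ we have $\UU/|\UU|=\ba/|\ba|+O_1(R^{-1})$. This field is divergence-free for large $R$, so $\dv_{\Sp}(\ba/|\ba|)=0$. By Lemma \ref{sphere}, $e_3\cdot\ba\equiv0$ after a rotation. By Lemma \ref{rellich}, $\zeta\equiv0$.

It remains to locate the axis. Near the north pole use the coordinates $(\omega_1,\omega_2)=\rho(\cos\theta,\sin\theta)$, where $\rho=\sin\vartheta$. As $\ba$ is analytic, horizontal and tangent, we can write $\ba=\alpha\,(-\omega_2,\omega_1,0)$ with an analytic function
\[
\alpha=\sum_{j\ge j_0}\rho^j\alpha_j(\theta),\qquad\alpha_{j_0}\not\equiv0 .
\]
Here $\alpha_j$ is a trigonometric polynomial of degree at most $j$. By \eqref{diva}, $\hat\eta=\partial_\theta\alpha$.

In the directions where $\rho\alpha\ne0$ put $\tau=\eta/|\UU|=\hat\eta/|\ba|+O_1(R^{-1})$. Since $\zeta=0$,
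\[
\frac\UU{|\UU|}=\frac\tau r\,e_r\pm\sqrt{1-\frac{\tau^2}{r^2}}\,e_\theta,\qquad
0=r\dv\frac\UU{|\UU|}=\partial_r\tau+O(R^{-2}).
\]
The coefficient of $R^{-1}$ gives $\partial_\vartheta(\hat\eta/|\ba|)=0$. Therefore, for each $\theta$ with $\alpha_{j_0}(\theta)\ne0$ there is a number $s(\theta)$ such that
\begin{equation}\label{ray}
\partial_\theta\alpha=s(\theta)\rho\alpha\qquad\text{for small }\rho .
\end{equation}
The lowest power of $\rho$ shows that $\alpha_{j_0}$ is a nonzero constant. So \eqref{ray} holds for every $\theta$, and $\alpha_{j+1}'=s\alpha_j$ for all $j\ge j_0$. In particular $s$ is a trigonometric polynomial with mean zero. If its degree $L$ were at least $2$, then $\alpha_{j_0+j}$ would have degree $jL$, which exceeds $j_0+j$ for large $j$.

Hence $s=x_0\cdot e_\theta$ for some $x_0\in\R^3$. Now \eqref{ray} says that $\hat\eta=x_0\cdot\ba$ near the pole, and by analyticity on all of $\Sp$. Thus the far field pattern of $(x-x_0)\cdot\UU$ vanishes, and $(x-x_0)\cdot\UU\equiv0$ by Lemma \ref{rellich}. We conclude by Lemma \ref{scalar}, with the origin moved to $x_0$.
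\end{proof}

\begin{proof}[Proof of Theorem \ref{ThGen}]
By Lemma \ref{easy} it suffices to show that (b) implies (a). This follows from Lemma \ref{basic}, together with Proposition \ref{PropZ} in case (i) and Proposition \ref{PropN} in case (ii).
\end{proof}

\end{document}
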